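\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\diomega}{\overrightarrow{\omega}}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\Enc}{Enc}
\newcommand{\Stwo}{\Sigma_2^{\mathrm P}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{The clique number of tournaments is $\Stwo$-complete\\ and hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clique number of a tournament is the least clique number of its backedge graphs. We prove that deciding whether it is at most a given integer is $\Stwo$-complete, as conjectured by Gutowski and Rams. Even approximating it within a factor $n^\varepsilon$ is $\Stwo$-hard for some $\varepsilon>0$. For large fixed $k$, it is NP-hard to distinguish clique number at most $k$ from clique number $\Omega(k^{6/5})$. Finally, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, the best approximation ratio achievable in polynomial time is, up to a factor $n^{\varepsilon}$ for any $\varepsilon>0$, no better than the largest clique number of an $n$-vertex tournament. We show that this number lies between $\Omega(n^{1/3})$ and $O(n^{4/9}\log^2 n)$.
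\end{abstract}

\tableofcontents

\section{Introduction}

For an undirected graph $G$, we write $\omega(G)$ for the size of a largest clique. Given a tournament $T$ and an ordering $\prec$ of its vertices, the \emph{backedge graph} $T^\prec$ joins $u$ and $v$ whenever $u\prec v$ and $vu\in A(T)$. The \emph{clique number} of $T$ is $\diomega(T)=\min_\prec\omega(T^\prec)$. This parameter was studied by Nguyen, Scott and Seymour \cite{NSS}, who asked how hard it is to compute, even approximately, and by Aboulker, Aubian, Charbit and Lopes \cite{AACL}.

Aubian \cite{Aub} proved that deciding whether $\diomega(T)\le k$ is NP-complete for each fixed $k\ge3$, and Chen and Wang \cite{CW} recently did the same for $k=2$. When $k$ is not fixed, an ordering is no longer an efficiently checkable certificate, and the problem becomes the following.

\bigskip
\textsc{DIOMEGA-ORDERING}

\textbf{Input:} A tournament $T$ and an integer $k$

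\textbf{Output:} Is $\diomega(T)\le k$?
\bigskip

Gutowski and Rams \cite{GR} showed that the analogous problem for general digraphs is $\Stwo$-complete. Their reduction relies on pairs of opposite arcs, and they conjectured that the result also holds for tournaments. We prove their conjecture.

\begin{theorem}\label{thm:complete}
\textsc{DIOMEGA-ORDERING} is $\Stwo$-complete.
\end{theorem}

In particular, the problem is not in NP unless the polynomial hierarchy collapses. The hardness survives a polynomial gap.

\begin{theorem}\label{thm:gap}
There is $\varepsilon>0$ such that, given an $n$-vertex tournament $T$ and an integer $k$, it is $\Stwo$-hard to distinguish $\diomega(T)\le k$ from $\diomega(T)>n^\varepsilon k$.
\end{theorem}

For fixed $k$, one can distinguish $\diomega(T)\le k$ from $\diomega(T)>g(k)$ in polynomial time, for some function $g$; see Crew, Fan, Koerts, Moore and Spirkl \cite{CFKMS} and Aubian and Coulomb \cite{AC}. The results of \cite{Aub,CW} say that $g(k)=k$ is impossible for $k\ge 2$ unless $\mathrm P=\mathrm{NP}$. We show that, under the same assumption, $g$ must be superlinear.

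\begin{theorem}\label{thm:fixed}
There is $c>0$ such that, for every sufficiently large fixed $k$, it is NP-hard to distinguish $\diomega(T)\le k$ from $\diomega(T)\ge ck^{6/5}$.
\end{theorem}

It is then natural to ask for the best approximation ratio. Let $f(n)$ be the largest clique number of an $n$-vertex tournament. Answering $f(n)$ without looking at the arcs achieves ratio $f(n)$, and this turns out to be essentially optimal.

\begin{theorem}\label{thm:optimal}
Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, no polynomial-time algorithm approximates the clique number of $n$-vertex tournaments within $f(n)/n^\varepsilon$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, none approximates it within $n^{1/3-\varepsilon}$.
\end{theorem}

Gutowski and Rams \cite{GR} proved that $f(n)\le\sqrt{2n}$. Aboulker et al.\ \cite{POD} gave explicit tournaments with polynomial clique number and asked about the growth of $f$. A random construction of Alon, Pach and Solymosi \cite{APS} gives $f(n)\ge n^{1/3-o(1)}$. We remove the error term from this lower bound and improve the exponent of the upper bound. In particular, the approximation threshold is not $\sqrt n$.

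\begin{theorem}\label{thm:f}
We have $f(n)=\Omega(n^{1/3})$ and $f(n)=O(n^{4/9}\log^2n)$.
\end{theorem}

\section{Definitions and Notations}

We write $[n]=\{1,\dots,n\}$. Digraphs have no loops, and a \emph{digon} is a pair of opposite arcs. An arc $vu$ is \emph{backward} for $\prec$ if $u\prec v$, and \emph{forward} otherwise. We write $X\prec Y$ if $x\prec y$ for all $x\in X$ and $y\in Y$.

Every clique of $T^\prec$ induces a transitive tournament. The clique number does not increase when passing to a subtournament. Concatenating orderings shows that it is \emph{subadditive}: if $X_1,\dots,X_r$ cover $V(T)$, then $\diomega(T)\le\sum_i\diomega(T[X_i])$.

For two orderings $\sigma,\tau$ of the same set, $\lcs(\sigma,\tau)$ is the largest size of a subset on which they agree. It can be computed in polynomial time.

An algorithm \emph{approximates $\diomega$ within $\rho(n)$} if on every $n$-vertex tournament $T$ it outputs a number between $\diomega(T)$ and $\rho(n)\diomega(T)$.

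Given a 3-CNF formula $\varphi(x,y)$ with $x=(x_1,\dots,x_d)$, we call an assignment of $x$ \emph{blocking} if no assignment of $y$ extends it to a satisfying assignment of $\varphi$. Deciding whether a blocking assignment exists is $\Stwo$-complete \cite{Sto,Wra}.

\section{Computing the clique number of tournaments is $\Stwo$-complete}

This section proves Theorem~\ref{thm:complete}. Subsection~\ref{sub:tools} shows that tournaments can simulate digons, non-adjacent pairs, and sets of vertices that have to stay together in an ordering. The reduction in Subsection~\ref{sub:gadgets} is then short.

\subsection{Tools to simulate digons}\label{sub:tools}

Aubian's reduction \cite{Aub} rests on a Ramsey-type construction of exponential size, which is only affordable for fixed $k$. We replace it by labels placed along the lines of a finite geometry. Random labels on lines were used to control all orderings of a tournament in \cite{APS}, and geometries without triangles were used to control cliques by Dudek and R\"odl \cite{DR}. We need an explicit labelling, which we put on the lines of Wenger \cite{Wen}. Two points are \emph{collinear} if some line contains both.

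\begin{lemma}\label{lem:lines}
Given positive integers $M$ and $K$, one can construct in time polynomial in $M$ and $K$ a set $P$ of at least $K$ points, a family of subsets of $P$ called lines, and a labelling $\lambda_\ell\colon\ell\to[M]$ of each line $\ell$, such that:
\begin{enumerate}
\item[(i)] two distinct points lie on at most one line, and any three pairwise collinear points lie on a common line;
\item[(ii)] for all sets $Y_1,\dots,Y_M\subseteq P$ of size at least $|P|/K$, there is a line $\ell$ that contains, for each $i\in[M]$, a point $p\in Y_i$ with $\lambda_\ell(p)=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rounding $M$ up and afterwards renaming the unused labels, we may assume that $M$ is a power of two. Let $q$ be the least power of two greater than $3M^3K$. Let $H$ be an additive subgroup of $\F_q$ of index $M$, with cosets $u_1+H,\dots,u_M+H$. Put $P=\F_q^3$. For each $(t,b,c)\in\F_q^3$, take the line
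\[
\{(s,\;b+st,\;c+st^2): s\in\F_q\},
\]
and give its point with parameter $s$ the label $i$ such that $st^3\in u_i+H$.

Two distinct points of a line differ by a nonzero multiple of $(1,t,t^2)$, so they determine $t$ and hence the line. For three distinct pairwise collinear points, the three differences sum to zero. Any three distinct vectors of the form $(1,t,t^2)$ are linearly independent, so the three values of $t$ coincide. This proves (i).

For (ii), fix a label $i$ and a set $Y\subseteq P$ of density $\mu\ge1/K$. It suffices to show that fewer than a $1/M$ fraction of the lines have no point of $Y$ with label $i$. Let $\psi$ be a nontrivial additive character of $\F_q$, and write
\[
1_Y(x,y,z)=\sum_{\xi,\alpha,\beta}a_{\xi,\alpha,\beta}\,\psi(\xi x+\alpha y+\beta z).
\]
Then $a_{0,0,0}=\mu$ and $\sum|a_{\xi,\alpha,\beta}|^2=\mu$. For $\gamma\in\F_q$, define
\[
S_\gamma(t,b,c)=\E_s\big[1_Y(s,b+st,c+st^2)\,\psi(\gamma st^3)\big]
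=\sum_{\xi+\alpha t+\beta t^2+\gamma t^3=0}a_{\xi,\alpha,\beta}\,\psi(\alpha b+\beta c).
\]
Put $S'_0=S_0-\mu$, and $S'_\gamma=S_\gamma$ for $\gamma\ne0$. For fixed $t$, the pair $(\alpha,\beta)$ determines $\xi$, so the terms of the last sum are orthogonal as functions of $(b,c)$. Each term of $S'_\gamma$ corresponds to a nonzero polynomial of degree at most three, and so occurs for at most three values of $t$. Hence $\E_{t,b,c}|S'_\gamma|^2\le3\mu/q$.

Let $H^\perp$ be the set of the $M$ elements $\gamma$ with $\psi(\gamma u)=1$ for all $u\in H$. The fraction of the points of the line $(t,b,c)$ that lie in $Y$ and have label $i$ is
\[
N=\frac1M\sum_{\gamma\in H^\perp}\psi(-\gamma u_i)S_\gamma=\frac\mu M+\frac1M\sum_{\gamma\in H^\perp}\psi(-\gamma u_i)S'_\gamma .
\]
The triangle inequality in $L^2$ gives $\E|N-\mu/M|^2\le3\mu/q$. Thus $\Pr(N=0)\le3M^2/(q\mu)<1/M$.
\end{proof}

We now describe the objects that tournaments will simulate.

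\begin{definition}
Let $s,w\ge1$. An \emph{$(s,w)$-pattern} is a nonempty digraph $D$ whose vertices are partitioned into (possibly empty) \emph{blocks}, and whose blocks are grouped into \emph{cells} of at most $s$ blocks, such that:
\begin{itemize}
\item two vertices in distinct blocks of one cell are joined by exactly one arc;
\item any other two vertices are joined by a digon or are non-adjacent;
\item no block contains $w+1$ vertices pairwise joined by digons.
\end{itemize}
A \emph{layout} $\sigma$ consists of an ordering $\sigma_g$ of the blocks of each cell $g$. In the graph $D^\sigma$ on $V(D)$, two vertices are adjacent if they are joined by a digon, or if they lie in distinct blocks of one cell and their arc goes from the later block to the earlier one. We put $\omega^*(D)=\min_\sigma\omega(D^\sigma)$.
\end{definition}

\begin{lemma}\label{lem:transfer}
Given an $(s,w)$-pattern $D$, one can construct in polynomial time a tournament $T$ with
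\[
\omega^*(D)\le\diomega(T)\le\max\{\omega^*(D),2sw\}.
\]
\end{lemma}

\begin{proof}
Let $N=|V(D)|$, and number the blocks $B_1,\dots,B_m$ so that those of each cell are consecutive. Apply Lemma~\ref{lem:lines} with $K=4mN$ and with $V(D)\times[N]$ as the set of labels. The vertex set of $T$ is the union of the sets $X_e=\{e\}\times P$ for $e\in[m]$. We regard $X_e$ as lying in the cell of $B_e$. Fix an ordering $\prec_0$ with $X_1\prec_0\dots\prec_0X_m$.

A vertex $(e,p)$ is \emph{active} on a line $\ell$ if $p\in\ell$ and $\lambda_\ell(p)=(v,j)$ with $v\in B_e$. We then say that it \emph{represents} $v$ with \emph{rank} $j$ on $\ell$. Two distinct vertices that are active on a common line have distinct points, because the label determines $e$. This line is therefore unique. If on this line they represent $v$ and $v'$, we use the following rules.
\begin{enumerate}
\item[(a)] If $v$ and $v'$ lie in distinct blocks of one cell, we copy the arc between $v$ and $v'$.
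\item[(b)] If $v$ and $v'$ are joined by a digon and the two ranks differ, the arc goes from the larger rank to the smaller.
\end{enumerate}
Every pair not covered by (a) or (b) is oriented forward for $\prec_0$.

\medskip\noindent\textbf{Upper bound.}
Let $\sigma$ be a layout. Obtain $\prec$ from $\prec_0$ by permuting the sets $X_e$ of each cell according to $\sigma$, and let $C$ be a clique of $T^\prec$. Call a pair of vertices of $C$ \emph{rigid} if they lie in the same set $X_e$ or in different cells. The orderings $\prec$ and $\prec_0$ agree on a rigid pair, and its arc is backward, so it was oriented by (b). Its two vertices are thus active on a common line, where they represent the ends of a digon. By Lemma~\ref{lem:lines}(i), we also have:
\begin{quote}
$(*)$ if the three pairs among $x,y,z\in C$ are rigid, then $x$ is active on the line on which $y$ and $z$ are both active.
\end{quote}
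If $|C\cap X_e|\ge2$, it follows that all vertices of $C\cap X_e$ are active on one line, and represent vertices of $B_e$ that are pairwise joined by digons. So $|C\cap X_e|\le w$ for all $e$. If $C$ meets at most two cells, this gives $|C|\le2sw$.

Otherwise, take three vertices of $C$ in distinct cells. By $(*)$ they are active on a common line $\ell$. Any other vertex of $C$ forms rigid pairs with two of them, so it is active on $\ell$ too. Each pair in $C$ is then either rigid or oriented by (a). In both cases it represents an edge of $D^\sigma$ on $\ell$. Hence $|C|\le\omega(D^\sigma)$.

\medskip\noindent\textbf{Lower bound.}
Let $\prec$ be any ordering of $T$, and put $r=\lfloor|P|/m\rfloor$. Read the vertices from left to right. As soon as the vertices read since the last cut include $r$ vertices of some unmarked set $X_e$, call these $r$ vertices $Z_e$, mark $X_e$, and make a cut. Each round uses at most $r$ vertices of each unmarked set, so all $m$ sets eventually get marked. The sets $Z_e$ lie in disjoint intervals. They thus define an ordering of all the blocks, which restricts to a layout $\sigma$.

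Let $v_1,\dots,v_k$ be a maximum clique of $D^\sigma$, listed according to this ordering of the blocks, with $v_i\in B_{e_i}$. Since $k\le N$, we can choose sets $Z'_1\prec\dots\prec Z'_k$ with $Z'_i\subseteq Z_{e_i}$ and $|Z'_i|=\lfloor r/N\rfloor\ge|P|/K$. Apply Lemma~\ref{lem:lines}(ii), taking the points of $Z'_i$ as the set for the label $(v_i,i)$, and $P$ for every other label. We obtain a line $\ell$ and vertices $x_i\in Z'_i$ such that $x_i$ represents $v_i$ with rank $i$ on $\ell$. For $i<j$, rule (a) or (b) gives the arc $x_jx_i$, which is backward. Hence $\omega(T^\prec)\ge k\ge\omega^*(D)$.
\end{proof}

For example, a graph $G$ becomes a $(1,1)$-pattern when its edges are replaced by digons and each vertex forms a cell. If $G$ has an edge, the lemma gives a tournament of polynomial size whose clique number is exactly $\omega(G)$.

\subsection{Gadgets and $\Stwo$-completeness}\label{sub:gadgets}

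As in \cite{Aub,GR}, a truth value is encoded by which of two arcs is backward.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We have $\diomega(T)\le k$ if and only if there is an ordering for which no set of $k+1$ vertices is a clique. So the problem is in $\Stwo$.

Let $\varphi(x,y)$ be a 3-CNF formula with $m\ge1$ clauses. By adding unused variables we may assume $d\ge2$. We build a $(2,1)$-pattern $D$.
\begin{itemize}
\item Each variable $x_i$ gives a cell with two blocks $\{u_i^0,u_i^1\}$ and $\{v_i\}$, and with the arcs $u_i^0v_i$ and $v_iu_i^1$.
\item Each clause gives a cell with a single block, which has one vertex for each literal of the clause and no arcs.
\item Two vertices in different cells are joined by a digon, unless they are opposite literals, or one is $u_i^b$ and the other is a literal made false by $x_i=b$.
\end{itemize}
A layout $\sigma$ corresponds to an assignment $\nu$ of $x$: put $\nu_i=1$ if $\{v_i\}$ comes last in its cell, and $\nu_i=0$ otherwise. The only edge of $D^\sigma$ inside the cell of $x_i$ is then $u_i^{\nu_i}v_i$.

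A clique of $D^\sigma$ has at most $2d+m$ vertices. One of that size consists of all the vertices $u_i^{\nu_i}$ and $v_i$, together with one literal from each clause, such that no two of these literals are opposite and none is made false by $\nu$. It exists if and only if $\nu$ is not blocking.

Put $k=2d+m-1$. Then $\omega^*(D)\le k$ if and only if $\varphi$ has a blocking assignment. Since $k\ge4$, the tournament of Lemma~\ref{lem:transfer} satisfies $\diomega(T)\le k$ if and only if $\omega^*(D)\le k$.
\end{proof}

\section{Approximating the clique number of tournaments is $\Stwo$-hard}

This section proves Theorems~\ref{thm:gap} and~\ref{thm:fixed}. In the previous reduction, a wrong guess about a cell costs a clique only one vertex. To obtain a gap, we use cells with many blocks, in which a wrong guess costs almost the whole cell.

\subsection{Orderings with short common subsequences}

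Fix an arbitrary ordering of $\F_q$. For $a\in\F_q$, let $\pi_a$ be the ordering of $\F_q^2$ that sorts the pairs $(u,v)$ lexicographically by $(v+au,u)$.

\begin{lemma}\label{lem:lcs}
For every ordering $\tau$ of $\F_q^2$ and every $A\subseteq\F_q$, we have $\sum_{a\in A}\lcs(\tau,\pi_a)\le q^2+|A|^2q$.
\end{lemma}

\begin{proof}
Let $a\ne b$. The map $(u,v)\mapsto(v+au,v+bu)$ is injective, and both its coordinates are nondecreasing along any sequence that is increasing for $\pi_a$ and $\pi_b$. So $\lcs(\pi_a,\pi_b)<2q$. Let $S_a$ be a largest set on which $\tau$ and $\pi_a$ agree. Then $|S_a\cap S_b|<2q$, and inclusion--exclusion gives $q^2\ge\sum_{a\in A}|S_a|-2q\binom{|A|}2$.
\end{proof}

This is already enough for fixed $k$, thanks to the following result.

\begin{theorem}[Guruswami and Lee \cite{GL}]\label{thm:GL}
Fix integers $Q,h,C\ge2$. Given a $Qh$-uniform hypergraph, it is NP-hard to distinguish between these two cases:
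\begin{itemize}
\item it has an $h$-colouring in which every colour appears at least $Q-1$ times in every hyperedge;
\item each of its $C$-colourings has a monochromatic hyperedge.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $k\ge128$, and let $h\ge 2$ be the largest power of two with $4h^5\le k$. Put $q=h^2$ and $s=q^2=h^4$. Take a hypergraph as in Theorem~\ref{thm:GL}, with $Q=h$ and $C=s!$.

We build an $(s,1)$-pattern $D$. It has a cell for each vertex $g$ of the hypergraph, with blocks indexed by $z\in\F_q^2$. The block $(g,z)$ contains one vertex of \emph{type} $(E,\tau)$ for each hyperedge $E\ni g$ and each ordering $\tau$ of $\F_q^2$, and it contains no arcs. Vertices in different cells are joined by a digon if and only if they have the same type. For two vertices of the same type $(E,\tau)$ in one cell, the arc goes from the block that is later in $\tau$ to the one that is earlier. The remaining pairs in distinct blocks of a cell are oriented arbitrarily. As $h$ is a constant, $D$ has polynomial size.

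Let $\sigma$ be a layout. A clique of $D^\sigma$ inside one cell has at most $s$ vertices. In any other clique, all vertices have the same type. The largest clique of type $(E,\tau)$ has size $\sum_{g\in E}\lcs(\sigma_g,\tau)$.

In the first case of Theorem~\ref{thm:GL}, each colour appears at most $h^2-(h-1)^2<2h$ times in a hyperedge. Identify the colours with $h$ elements of $\F_q$, and let $\sigma_g=\pi_a$ when $g$ has colour $a$. Lemma~\ref{lem:lcs} gives $\omega(D^\sigma)\le2h(h^4+h^4)\le k$. Also $2s\le k$.

In the second case, every layout is an $s!$-colouring. So some hyperedge $E$ has $\sigma_g=\tau$ for all $g\in E$, for some $\tau$. This gives a clique of size $h^2s=h^6>(k/128)^{6/5}$. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\subsection{A polynomial gap}

We use four standard results.

\begin{description}
\item[List decoding \cite{GS}.] Given at most $N$ distinct points of $\F_q^2$ and positive integers $r$ and $t>\sqrt{rN}$, all polynomials of degree at most $r$ whose graph contains at least $t$ of the points can be listed in time polynomial in $N$ and $q$.

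\item[Binary codes.] Concatenating Reed--Solomon and Hadamard codes gives, for each message length, a polynomial-time computable injective linear map $\Enc$ into $\{0,1\}^L$, with $L\ge20$, such that distinct codewords differ in at least $L/4$ places.

\item[Assignment testers \cite{BGHSV,Din}.] There is a constant $\eta_0>0$ for which the following holds. From a Boolean circuit $\Phi$ with input variables $X$, one can compute in polynomial time a list of constraints, each on a bounded number of Boolean variables taken from $X$ and from a set of auxiliary variables, with two properties. Every input accepted by $\Phi$ extends to an assignment satisfying all the constraints. If an assignment violates less than an $\eta_0$ fraction of the constraints, then its restriction to $X$ differs in at most $|X|/20$ places from an input accepted by $\Phi$.

\item[Expander walks {\cite[Sections 3 and 8]{HLW}}.] Fix $\eta>0$. Given a perfect square $M$ and an integer $h\ge2$, one can compute in time polynomial in $M$ and $h$ sets $S_1,\dots,S_w\subseteq[M]$ of size $O(\log h)$, such that every $U\subseteq[M]$ with $|U|\le(1-\eta)M$ contains $S_i$ for at most $w/h$ indices $i$.
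\end{description}

Turning local views of a proof into a clique instance goes back to \cite{FGLSS}, and amplifying it by expander walks to \cite{AFWZ}. For earlier inapproximability results at the second level of the hierarchy, see Ko and Lin \cite{KL} and Umans \cite{Uma}. In our reduction, a layout encodes an assignment of $x$. A large clique has to guess this layout, and to prove that no assignment close to its guess is blocking.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\varphi(x,y)$ be a 3-CNF formula. Let $h$ be the least power of two that is at least $16$, $d$ and the length of $\varphi$. Put $q=h^6$ and $s=q^2=h^{12}$. Our pattern has cells indexed by $g\in\F_q$, each with $s$ blocks indexed by $z\in\F_q^2$. It thus has $h^{18}$ blocks $\beta=(g,z)$.

\medskip\noindent\textbf{Certificates.}
For $\nu\in\{0,1\}^d$, let $P_\nu(Z)=\sum_i\nu_iZ^i\in\F_q[Z]$, and let $\sigma^\nu$ be the layout with $\sigma^\nu_g=\pi_{P_\nu(g)}$. A layout $\tau$ \emph{resembles} $\nu$ if $\lcs(\tau_g,\sigma_g^\nu)\ge2h^{10}$ for at least $h^5$ cells $g$. If $\tau$ does not resemble $\nu$, then
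\begin{equation}\label{eq:far}
\sum_g\lcs(\tau_g,\sigma^\nu_g)\le h^5\cdot h^{12}+h^6\cdot2h^{10}\le2h^{17}.
\end{equation}

For each $g$, fewer than $h^2$ elements $a\in\F_q$ satisfy $\lcs(\tau_g,\pi_a)\ge2h^{10}$. Indeed, Lemma~\ref{lem:lcs} applied to $h^2$ of them would give $2h^{12}\le h^{12}+h^{10}$. So there are at most $h^8$ such pairs $(g,a)$. Since $\deg P_\nu\le h$ and $h^5>\sqrt{h\cdot h^8}$, list decoding finds in polynomial time all the assignments that $\tau$ resembles. Let $R$ be a polynomial bound on their number.

A \emph{certificate} consists of a layout $\tau$ and $R$ assignments $y^1,\dots,y^R$ of $y$, such that for every $\nu$ resembled by $\tau$, some $\varphi(\nu,y^i)$ is true. Certificates can be recognised in polynomial time. A layout belongs to a certificate if and only if it resembles no blocking assignment.

\medskip\noindent\textbf{The pattern.}
Write certificates as binary strings of a fixed length, and let $X$ be a set of $L$ variables for their encodings under $\Enc$. For each block $\beta=(g,z)$ and each $j\in[s]$, let $\Phi_{\beta,j}$ be a polynomial-size circuit on $X$ that accepts exactly the encodings of certificates in which $z$ is the $j$th element of $\tau_g$. Let $\Psi_{\beta,j}$ be the list of constraints produced by the assignment tester. Different lists use disjoint sets of auxiliary variables. By repeating each list cyclically, we may assume that they all have the same length $M$, a perfect square, at the cost of replacing $\eta_0$ by $\eta=\eta_0/2$. Take $S_1,\dots,S_w$ for these values of $\eta$, $M$ and $h$.

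The vertices of the block $\beta$ are the tuples $(\beta,j,i,\alpha)$, where $j\in[s]$, $i\in[w]$, and $\alpha$ is an assignment of the variables of the constraints of $\Psi_{\beta,j}$ indexed by $S_i$ that satisfies these constraints. Each $\alpha$ involves $O(\log h)$ variables, so there are polynomially many vertices. Two vertices are \emph{consistent} if their assignments agree on their common variables. The arcs are as follows.
\begin{itemize}
\item Two vertices in different cells are joined by a digon if and only if they are consistent.
\item Two vertices in one block are joined by a digon if and only if they are consistent, have the same $j$, and have different $i$.
\item Between distinct blocks of one cell, arcs go from larger $j$ to smaller $j$, with ties broken arbitrarily.
\end{itemize}
This defines an $(s,w)$-pattern $D$.

\begin{claim}
If there is no blocking assignment, then $\omega^*(D)\ge h^{18}w$.
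\end{claim}

Let $\sigma$ be any layout. It belongs to a certificate, whose encoding we assign to $X$. Let $j(\beta)$ be the position of $\beta$ in its cell under $\sigma$. Extend the assignment so that it satisfies all the lists $\Psi_{\beta,j(\beta)}$. Its restrictions give a vertex $(\beta,j(\beta),i,\alpha)$ for every $\beta$ and every $i$. These $h^{18}w$ vertices are pairwise consistent, and inside a cell their arcs between distinct blocks go from later to earlier blocks. They form a clique of $D^\sigma$, which proves the claim.

\begin{claim}
If $\nu$ is blocking and $\sigma=\sigma^\nu$, then $\omega(D^\sigma)\le3h^{17}w$.
\end{claim}

Let $C$ be a clique of $D^\sigma$. Call a block \emph{heavy} if it contains more than $w/h$ vertices of $C$. The other blocks contribute at most $h^{17}w$ vertices in total, and each block contributes at most $w$. It therefore suffices to show that at most $2h^{17}$ blocks are heavy. This is clear if they all lie in one cell, so suppose that they do not.

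Let $\beta$ be heavy. The vertices of $C$ in $\beta$ share a value $j(\beta)$, have distinct indices $i$, and their assignments combine into a partial assignment $\alpha_\beta$. The corresponding sets $S_i$ cover more than $(1-\eta)M$ indices. Hence every total assignment extending $\alpha_\beta$ violates less than an $\eta$ fraction of $\Psi_{\beta,j(\beta)}$. Its restriction to $X$ is thus within distance $L/20$ of a codeword accepted by $\Phi_{\beta,j(\beta)}$.

This codeword does not depend on the extension. Indeed, one can pass between any two extensions by changing one variable at a time, and two codewords at distance at most $L/10+1<L/4$ are equal. Denote it by $c_\beta$.

If $\beta$ and $\beta'$ are heavy blocks in different cells, then $\alpha_\beta$ and $\alpha_{\beta'}$ have a common extension, so $c_\beta=c_{\beta'}$. Since the heavy blocks meet at least two cells, all the $c_\beta$ are equal. They encode a certificate with some layout $\tau$, and $j(\beta)$ is the position of $\beta$ in its cell under $\tau$.

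Two heavy blocks of a cell $g$ therefore have distinct values $j(\beta)$. As their vertices in $C$ are adjacent in $D^\sigma$, the block with the smaller value comes first in $\sigma_g$. So $\tau_g$ and $\sigma_g$ agree on the heavy blocks of $g$. Finally, $\tau$ does not resemble the blocking assignment $\nu$. By \eqref{eq:far}, at most $2h^{17}$ blocks are heavy, which proves the claim.

\medskip
Let $T$ be the tournament given by Lemma~\ref{lem:transfer}, and put $k=3h^{17}w\ge2sw$. If $\varphi$ has a blocking assignment, then $\diomega(T)\le k$. Otherwise $\diomega(T)\ge hk/3>\sqrt h\,k$. The construction takes polynomial time, so $T$ has at most $h^b$ vertices for an absolute constant $b$. We can take $\varepsilon=1/(2b)$.
\end{proof}

\section{The trivial approximation is essentially optimal}

We first prove Theorem~\ref{thm:f}, and then Theorem~\ref{thm:optimal}.

\subsection{How large can the clique number be?}

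The lower bound uses essentially the construction of \cite{APS}, with an analysis that avoids a logarithmic loss.

\begin{lemma}\label{lem:lower}
One can sample in polynomial time an $n$-vertex tournament $H$ such that $\diomega(H)\ge n^{1/3}/128$ with probability tending to $1$.
\end{lemma}

\begin{proof}
Let $q$ be the power of two with $q^3\le n<8q^3$, and put $k=q/16$. It suffices to obtain clique number at least $k/4$ on $q^3$ vertices, and then add vertices arbitrarily. Place $q$ vertices above each point of the affine plane $\F_q^2$. For each line $\ell$ and each of the $q^2$ vertices $v$ above $\ell$, choose $\lambda_\ell(v)\in[2k]$ uniformly and independently. For two vertices above distinct points of $\ell$, orient the arc from the larger value of $\lambda_\ell$ to the smaller. Orient all the remaining pairs arbitrarily.

Fix an ordering and a line $\ell$. Split the vertices above $\ell$ into $k$ consecutive segments of equal size, and let $i(v)\in[k]$ be the segment of $v$. For $j\in[k]$, let $C_j$ be a maximal set of vertices $v$ with $\lambda_\ell(v)=i(v)+j$ that lie in distinct segments and above distinct points. We choose it by a fixed rule depending only on $\lambda_\ell$ and the ordering. Each $C_j$ is a clique of the backedge graph. Say that $\ell$ \emph{fails} if $|C_j|<k/4$ for all $j$.

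Suppose that $\ell$ fails. For each $j$, at least $q^2-q^2/4-kq/4\ge q^2/2$ vertices above $\ell$ avoid the segments and points used by $C_j$. By maximality, none of them has $\lambda_\ell(v)=i(v)+j$. There are at most $2^{(k+q)k}\le e^{q^2/8}$ choices for the sets of segments and points used by $C_1,\dots,C_k$. Each choice forbids $b_v$ values of $\lambda_\ell(v)$, where $\sum_vb_v\ge kq^2/2$. These values are all avoided with probability $\prod_v(1-b_v/(2k))\le e^{-q^2/4}$. Hence $\ell$ fails with probability at most $e^{-q^2/8}$.

There are at least $q^2$ lines, and they fail independently. So the probability that all lines fail for some ordering is at most $(q^3)!\,e^{-q^4/8}=o(1)$.
\end{proof}

For the upper bound, we show that a random ordering is good unless some large set is nearly transitive. Fox, Kwan and Sudakov \cite{FKS} use a dichotomy of this kind for another problem. We obtain ours from the algorithm of Kleitman and Winston \cite{KW}.

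\begin{proof}[Proof of Theorem~\ref{thm:f}]
By Lemma~\ref{lem:lower}, only the upper bound remains. In a uniformly random ordering of a tournament on $m$ vertices, a given set of $r$ vertices is a clique with probability at most $1/r!$. Since $\binom mr/r!\le(e^2m/r^2)^r$, we have
\begin{equation}\label{eq:random}
\Pr(\text{there is a clique of size at least }r)\le e^{-r}\qquad\text{for all }r\ge5\sqrt m .
\end{equation}
Let $T$ have $n$ vertices, with $n$ large, and put $t=\lceil n^{4/9}\rceil$. Call $U\subseteq V(T)$ \emph{tame} if $|U|\ge t^2$ and $T[U]$ has a backedge graph of maximum degree at most $2|U|/t$.

\medskip\noindent\textbf{A tame set $U$ satisfies $\diomega(T[U])=O(|U|t^{-5/4})$.}
Take an ordering witnessing that $U$ is tame, and let $N(u)$ denote neighbourhoods in its backedge graph. Split it into $r=\lceil\sqrt t\rceil$ intervals of nearly equal size, and shuffle each interval uniformly. Consider the fewer than $n^3$ sets $X$ that are an interval, or the intersection of an interval with some $N(u)$. By \eqref{eq:random}, there is an outcome in which none of them contains a clique of size at least $5\sqrt{|X|}+3\ln n$.

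A clique inside an interval then has size $O(\sqrt{|U|/r}+\log n)$. A clique containing vertices $u,v$ of distinct intervals lies in $N(u)\cup N(v)$. By the Cauchy--Schwarz inequality, its size is $O(\sqrt{r|U|/t}+r\log n)$. Since $|U|\ge t^2$, both bounds are $O(\sqrt{|U|}\,t^{-1/4})=O(|U|t^{-5/4})$.

\medskip\noindent\textbf{A subtournament $T'$ with no tame set satisfies $\diomega(T')=O(t\log^2n)$.}
Put $p=\lceil t\ln n\rceil$, $g=\lceil4\ln n\rceil$ and $k=4pg$. Let $S$ be a transitive set of $k$ vertices of $T'$. Let $F$ consist of every $g$th vertex of $S$ in its transitive order, so that $|F|=4p$. Let $U$ be the set of vertices $v\notin F$ of $T'$ for which $F\cup\{v\}$ is transitive. Divide $U$ into \emph{slots} according to the position of $v$ relative to $F$. Each slot contains fewer than $g$ vertices of $S$.

Two vertices in different slots \emph{conflict} if their arc goes from the later slot to the earlier one. They then form a directed triangle with a vertex of $F$, so no two vertices of $S$ conflict.

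We now shrink $U$. As long as $|U|\ge t^2$, the set $U$ is not tame. By considering an ordering that lists it slot by slot, we see that one of the following steps applies.
\begin{enumerate}
\item If some slot contains more than $|U|/t$ vertices of $U$, delete the first such slot from $U$.
\item Otherwise, some vertex of $U$ conflicts with more than $|U|/t$ vertices of $U$. Delete the first such vertex $v$, in a fixed enumeration of $V(T)$. If $v\in S$, also \emph{record} $v$ and delete the vertices that conflict with it.
\end{enumerate}
A step that deletes a vertex of $S$ multiplies $|U|$ by at most $1-1/t$. So there are at most $p$ such steps, and each deletes at most $g$ vertices of $S$. The final set $U$ has fewer than $t^2$ vertices, and it contains at least $k-4p-pg\ge k/2$ vertices of $S$.

This final set is determined by $F$ and the recorded vertices, so at most $n^{6p}$ final sets arise as $S$ varies. By \eqref{eq:random}, in a random ordering of $T'$, each of them contains a clique of size $k/2$ with probability at most $e^{-2pg}\le n^{-8p}$. Hence some ordering of $T'$ has no clique of size $k=O(t\log^2n)$.

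\medskip
Remove tame sets from $T$ until none is left. By subadditivity, $\diomega(T)=O(nt^{-5/4}+t\log^2n)=O(n^{4/9}\log^2n)$.
\end{proof}

\subsection{Hardness up to the trivial bound}

H{\aa}stad \cite{Has} and Zuckerman \cite{Zuc} proved that, for every $\delta>0$, it is NP-hard to distinguish $n$-vertex graphs with $\omega(G)\ge n^{1-\delta}$ from those with $\omega(G)\le n^\delta$. We superimpose such a graph on a tournament of large clique number, and orient its non-edges at random. Random orientations play a similar role in hardness results for colouring tournaments \cite{KN}.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Put $\delta=\varepsilon/3$, and let $G$ be an instance of the problem above, with $n$ large. Suppose that we are given an $n$-vertex tournament $H$ with $\diomega(H)\ge F$, and an algorithm that approximates $\diomega$ within $F/n^\varepsilon$. Identify $V(H)$ with $V(G)$ by a uniformly random bijection. Let $T$ agree with $H$ on the edges of $G$, and orient every other pair by an independent fair coin.

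Suppose first that $\omega(G)\le n^\delta$, and put $s=\lceil n^\delta\rceil(4\lceil\log_2n\rceil+1)$. By Tur\'an's theorem, any $s$ vertices span at least $\frac s2(s/\lceil n^\delta\rceil-1)\ge2s\log_2n$ non-edges of $G$. A given sequence of $s$ distinct vertices is therefore a transitive order in $T$ with probability at most $n^{-2s}$. With probability at least $1-n^{-s}\ge1-n^{-3}$, there is no such sequence, and then $\diomega(T)<s$.

Suppose now that $G$ has a clique of size $\kappa=\lceil n^{1-\delta}\rceil$. Then $T$ contains a copy of $H[X]$, where $X$ is a uniformly random set of $\kappa$ vertices. Cover $V(H)$ by $r=\lceil n/\kappa\rceil\le2n^\delta$ sets of size $\kappa$, and apply a random permutation to this cover. Each set becomes uniformly distributed, and by subadditivity one of them induces a tournament of clique number at least $F/r$. Hence $\diomega(T)\ge F/(2n^\delta)$ with probability at least $1/r\ge1/n$.

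Run the algorithm on $n^2$ independent samples of $T$. With probability $1-o(1)$, all the answers are at most $sF/n^\varepsilon<F/(2n^\delta)$ in the first case, and some answer is at least $F/(2n^\delta)$ in the second. This distinguishes the two cases.

Taking $F=f(n)$, with an extremal tournament $H$ as advice, gives $\mathrm{NP}\subseteq\mathrm{BPP/poly}=\mathrm{P/poly}$. This proves the first statement. For the second, take $F=n^{1/3}/128$, sample $H$ by Lemma~\ref{lem:lower}, and apply the argument with $\varepsilon/2$ in place of $\varepsilon$. This gives $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

\section{Conclusion and open problems}

Theorem~\ref{thm:optimal} identifies the approximation threshold with $f(n)$, but we have not determined the exponent of $f$. Theorem~\ref{thm:f} only confines it to the interval $[1/3,4/9]$. We also made no attempt to optimise the exponents in Theorems~\ref{thm:gap} and~\ref{thm:fixed}, which leaves two further questions.

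\begin{question}
Is it $\Stwo$-hard to approximate the clique number of tournaments within $n^{1/3-\varepsilon}$, for every $\varepsilon>0$?
\end{question}

\begin{question}
Is there a constant $C$ such that, for each fixed $k$, one can distinguish $\diomega(T)\le k$ from $\diomega(T)>k^C$ in polynomial time?
\end{question}

By Theorem~\ref{thm:fixed}, such a constant would be at least $6/5$ unless $\mathrm P=\mathrm{NP}$.

\begin{thebibliography}{99}

\bibitem{AACL} P.~Aboulker, G.~Aubian, P.~Charbit and R.~Lopes. Clique number of tournaments. arXiv:2310.04265, 2023.

\bibitem{POD} P.~Aboulker, L.~Crew, J.~Duron, X.~Fan, H.~Jacob, R.~Kimbrough, H.~Koerts, B.~Moore, S.~Spirkl and S.~Thomass\'e. Decomposing tournaments into comparability graphs. arXiv:2606.07748, 2026.

\bibitem{AFWZ} N.~Alon, U.~Feige, A.~Wigderson and D.~Zuckerman. Derandomized graph products. \emph{Computational Complexity} 5, 1995.

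\bibitem{APS} N.~Alon, J.~Pach and J.~Solymosi. Ramsey-type theorems with forbidden subgraphs. \emph{Combinatorica} 21, 2001.

\bibitem{Aub} G.~Aubian. Computing the clique number of tournaments. arXiv:2401.07776, 2024.

\bibitem{AC} G.~Aubian and S.~Coulomb. Clique number of tournaments II. arXiv:2609.07481, 2026.

\bibitem{BGHSV} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan and S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.} 36, 2006.

\bibitem{CW} G.~Chen and S.~Wang. Clique number, colorings, and substitution in tournaments. arXiv:2609.08658, 2026.

\bibitem{CFKMS} L.~Crew, X.~Fan, H.~Koerts, B.~Moore and S.~Spirkl. Characterizing large clique number in tournaments. arXiv:2602.09863, 2026.

\bibitem{Din} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54, 2007.

\bibitem{DR} A.~Dudek and V.~R\"odl. On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers. \emph{Combinatorica} 31, 2011.

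\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM} 43, 1996.

\bibitem{FKS} J.~Fox, M.~Kwan and B.~Sudakov. Acyclic subgraphs of tournaments with high chromatic number. \emph{Bull. London Math. Soc.} 53, 2021.

\bibitem{GL} V.~Guruswami and E.~Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. \emph{Combinatorica} 38, 2018.

\bibitem{GS} V.~Guruswami and M.~Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \emph{IEEE Trans. Inform. Theory} 45, 1999.

\bibitem{GR} G.~Gutowski and M.~Rams. A note on the complexity of directed clique. arXiv:2602.11773, 2026.

\bibitem{Has} J.~H{\aa}stad. Clique is hard to approximate within $n^{1-\varepsilon}$. \emph{Acta Math.} 182, 1999.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.

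\bibitem{KW} D.~Kleitman and K.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.

\bibitem{KN} F.~Klingelhoefer and A.~Newman. Coloring tournaments with few colors: algorithms and complexity. \emph{SIAM J. Discrete Math.} 38, 2024.

\bibitem{KL} K.-I.~Ko and C.-L.~Lin. On the complexity of min-max optimization problems and their approximation. In \emph{Minimax and Applications}, Kluwer, 1995.

\bibitem{NSS} T.~Nguyen, A.~Scott and P.~Seymour. Some results and problems on tournament structure. arXiv:2306.02364, 2023.

\bibitem{Sto} L.~Stockmeyer. The polynomial-time hierarchy. \emph{Theoret. Comput. Sci.} 3, 1976.

\bibitem{Uma} C.~Umans. Hardness of approximating $\Sigma_2^p$ minimization problems. In \emph{Proc. FOCS}, 1999.

\bibitem{Wen} R.~Wenger. Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s. \emph{J. Combin. Theory Ser. B} 52, 1991.

\bibitem{Wra} C.~Wrathall. Complete sets and the polynomial-time hierarchy. \emph{Theoret. Comput. Sci.} 3, 1976.

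\bibitem{Zuc} D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing} 3, 2007.

\end{thebibliography}
\end{document}
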